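# A short proof of the Gevrey transition for the Lyapunov exponent of quasiperiodic Schrödinger cocycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ge, Wang, You and Zhao proved that, for a frequency of bounded type, the Lyapunov exponent of Schrödinger cocycles is discontinuous on the Gevrey class $G^s$ for every $s>2$. We give a short, self-contained proof. It starts from a constant potential and iterates the rank-one perturbation formula for the Green's function in a Banach algebra. An independent last section proves continuity for $s\le 2$, including the endpoint $s=2$, which earlier work left open.

## 1. Introduction

Let $\mathbb T=\mathbb R/\mathbb Z$ and let $\alpha$ be irrational. For a continuous $A:\mathbb T\to SL(2,\mathbb R)$ put
$$A_n(x)=A(x+(n-1)\alpha)\cdots A(x),\qquad A_{-n}(x)=A_n(x-n\alpha)^{-1},$$
$$L_n(A)=\frac1n\int_{\mathbb T}\log\|A_n\|,\qquad L(A)=\lim_n L_n(A)=\inf_nL_n(A).$$
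For a real function $v$ put
$$S_v=\begin{pmatrix}v&-1\\1&0\end{pmatrix},\qquad L(v)=L(S_v).$$
The Schrödinger cocycle with potential $V$ at energy $E$ is $S_{E-V}$, so the results below hold at any prescribed energy.

The Gevrey class $G^s$ consists of the smooth $f$ for which
$$\|f\|_{s,h}=\sum_{m\ge0}\frac{h^m}{(m!)^s}\|f^{(m)}\|_\infty$$
is finite for some $h>0$. A sequence converges in $G^s$ if it converges in one of these norms. Up to rescaling the circle, this is the space and the notion of convergence used in [GWYZ]. We consider frequencies satisfying
$$\operatorname{dist}(k\alpha,\mathbb Z)\ge\gamma|k|^{-\tau}\qquad(k\ne0)\tag{1}$$
for some $\gamma>0$ and $\tau\ge1$. Bounded type is the case $\tau=1$.

**Theorem A.** *Assume (1) and let $s>1+\tau$. There are real functions $v,\tilde v_j\in G^s$ with $\|\tilde v_j-v\|_{s,1}\to0$ and*
$$\limsup_{j\to\infty}L(\tilde v_j)\le\tfrac9{10}L(v)-\tfrac1{50}.$$
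*In particular, for $\alpha$ of bounded type and every $s>2$, the Lyapunov exponent is discontinuous on $G^s$ potentials, and hence on $G^s(\mathbb T,SL(2,\mathbb R))$.*

**Theorem B.** *If $\alpha$ is of bounded type and $1\le s\le2$, then $L$ is continuous on $G^s(\mathbb T,SL(2,\mathbb R))$, and hence on $G^s$ potentials.*

### Previous results

Continuity in the analytic case goes back to Bourgain and Jitomirskaya [BJ]. For $s<2$ and Diophantine frequencies it is due to Klein [K], under additional hypotheses, and to Cheng, Ge, You and Zhou [CGYZ]. X. Wang [W] weakened the arithmetic condition.

Wang and You [WY] found points of discontinuity in $C^\infty$. The main result of [GWYZ] is discontinuity in $G^s$ for $s>2$ and $\alpha$ of bounded type (Theorems 1.1(2) and 1.2 there). Their Theorem 1.1(1), continuity for $s<2$, is quoted from [CGYZ]. Liang, Tao and You [LTY] extended the discontinuity to $s>1+\tau$ under (1). In the same range, Xu and Zhang [XZ] proved the stronger statement that the exponent can be discontinuous in the energy, which we do not address. They record the endpoint $s=2$ as unsettled.

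These constructions all use an induction in the style of Young [Y]. One follows the singular values and singular directions of long matrix products and estimates all their derivatives. In [GWYZ] and [LTY], a further argument from [WY] converts the example to Schrödinger form.

### What is new

The discontinuity in Theorem A is known; the proof, in §§2–4, is new. It works directly with potentials. It needs no singular directions, no concatenation lemma for hyperbolic matrices, no Faà di Bruno formula and no large coupling. The only derivatives we estimate are those of one bump function.

Theorem B appears to be new for $s=2$. Its proof, in §5, is not needed for Theorem A. Together the theorems show that, for bounded type, $L$ is continuous on $G^s$ exactly when $s\le2$.

### The idea

Let $g$ be the diagonal Green's function at a site. Lowering the potential at that site by $(1-\theta)/g$ replaces $g$ by $g/\theta$. So once $g$ is large, a tiny perturbation makes it much larger. We do this on shrinking intervals of phases and obtain a convergent sequence of potentials. At any stage we may instead take $\theta=0$. The Green's function then becomes a solution that decays in both directions, and this lowers $L$ by a definite amount.

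The final cancellation is the mechanism of Mañé and Bochi [B], as used in [WY]. Cutoffs of smaller Gevrey index appear in [GWYZ], and logarithmic interpolation by cutoffs appears in [XZ]. Giving up a little exponential decay at each scale is standard in multiscale analysis [FS].

## 2. Two-sided decay lowers the exponent

The first lemma is Furman's uniform upper bound [F].

**Lemma 1.** *Let $A:\mathbb T\to SL(2,\mathbb R)$ be continuous and let $\Lambda>L(A)$. There is $C$ such that $\|B_k(x)\|\le Ce^{\Lambda k}$ for all $x$, all $k\ge0$, and all complex matrix functions $B$ uniformly close enough to $A$.*

*Proof.* Choose $m$ with $L_m(A)<\Lambda$. The Birkhoff averages of $\log\|A_m\|$ under the rotation by $m\alpha$ converge uniformly. Hence $\sup\|A_p\|<e^{\Lambda p}$ for some multiple $p$ of $m$. This inequality persists for $B$ near $A$. Now split $B_k$ into blocks of length $p$. ∎

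**Lemma 2.** *Let $\tilde v_j\to v$ in $C(\mathbb T,\mathbb R)$ and let $c,\eta>0$. Suppose there are integers $N_j\to\infty$ and arcs $J_j$ such that*

1. *$J_j\cap(J_j+k\alpha)=\emptyset$ for $0<k<2N_j$, and $N_j|J_j|\ge\eta$;*
2. *for each $x\in J_j$ there is a unit vector $\xi$ with $\|(S_{\tilde v_j})_{\pm N_j}(x)\xi\|\le e^{-cN_j}$ for both signs.*

*Then $\limsup L(\tilde v_j)\le L(v)-\eta\,(L(v)+c)$.*

*Proof.* Fix $\Lambda>L(v)$. Take $j$ large, write $B=S_{\tilde v_j}$, and drop the index $j$. For $x\in J$ let $P=B_N(x)$ and $Q=B_{-N}(x)$. Then
$$B_{2N}(x-N\alpha)=PQ^{-1}=P\xi\,\xi^{T}Q^{-1}+P\xi^\perp(\xi^\perp)^TQ^{-1}.$$
Since $\det Q=1$, we have $\|(\xi^\perp)^TQ^{-1}\|=\|Q\xi\|$. So Lemma 1 and hypothesis 2 give
$$\|B_{2N}(x-N\alpha)\|\le 2Ce^{(\Lambda-c)N}=e^{2N\Lambda}\cdot2Ce^{-(\Lambda+c)N}.$$

An orbit segment of length $T$ contains $|J|T+o(T)$ blocks of length $2N$ centred at visits to $J$. They are disjoint by hypothesis 1. Use the last bound on these blocks and Lemma 1 on the gaps between them. Letting $T\to\infty$, we get
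$$L(B)\le\Lambda-(\Lambda+c)N|J|+|J|\log(2C^2).$$
Here $N|J|\ge\eta$ and $|J|\le1/(2N)$. Let $j\to\infty$, and then let $\Lambda\downarrow L(v)$. ∎

## 3. Making the Green's function large

Assume (1) and $s>1+\tau$. Choose $\sigma>1$ and $\beta$ with
$$\tau<\beta<s-\sigma,$$
and set
$$R_n=\exp(5^n),\qquad \rho_n=5^{-\beta n},\qquad I_n=[-\rho_n,\rho_n],\qquad a_n=\tfrac14+\tfrac1n .$$
Thus $R_{n+1}=R_n^5$ and $\rho_{n+1}<\rho_n/2$.

By the Leibniz rule, each Gevrey norm is submultiplicative. Let $\mathcal B$ be the Banach algebra of real functions on $\mathbb T$ with $\|f\|:=\|f\|_{s,1}<\infty$. This norm is translation invariant and dominates the supremum norm.

### Cutoffs

Fix $\chi:\mathbb R\to[0,1]$, equal to $1$ on $[-\frac12,\frac12]$ and to $0$ outside $[-1,1]$, with $\|\chi^{(m)}\|_\infty\le c^{-m}(m!)^\sigma$ for some $c>0$. For example, convolve $1_{[-3/4,3/4]}$ with the uniform probability densities on $[-cj^{-\sigma},cj^{-\sigma}]$, $j\ge1$, where $c\sum j^{-\sigma}=\frac14$. The bound follows by putting one derivative on each of the first $m$ densities.

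For $\rho<\frac12$, regard $\chi_\rho(x)=\chi(x/\rho)$ as a function on $\mathbb T$, and put
$$\theta_n=R_n^{-4\chi_{\rho_n}}.$$
Then $\theta_n=1$ outside $I_n$, and $\theta_n=R_n^{-4}$ on $I_{n+1}$.

**Lemma 3.** *For large $n$ and $\rho_{n+1}\le\rho\le\rho_n$,*
$$\|\chi_\rho\|\le R_n^{1/2},\qquad\|1-\theta_n\|\le R_n^{1/2},\qquad\|\theta_n^{-1}-1\|\le R_n^5 .$$

*Proof.* Fix $h$ so small that $\|\chi\|_{\sigma,h}\le1.1$ and $\|1-\chi\|_{\sigma,h}\le1.1$, with norms taken on $\mathbb R$. In a Banach algebra $\|e^F\|\le e^{\|F\|}$. So for $R\ge1$,
$$\|R^{4\chi}\|_{\sigma,h}\le R^{4.4},\qquad\|R^{-4\chi}\|_{\sigma,h}=R^{-4}\|R^{4(1-\chi)}\|_{\sigma,h}\le R^{0.4}.$$
For any $F$, the inequality $y^m/m!\le e^y$ gives
$$\|F(\cdot/\rho)\|_{s,1}\le\|F\|_{\sigma,h}\,\sup_m\frac{(h\rho)^{-m}}{(m!)^{s-\sigma}}\le\|F\|_{\sigma,h}\exp\big((s-\sigma)(h\rho)^{-1/(s-\sigma)}\big).$$
For $\rho\ge\rho_{n+1}$ the last factor is $R_n^{o(1)}$, because $\beta<s-\sigma$. Apply this to $F=\chi$ and $F=R_n^{\pm4\chi}$. ∎

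### Operators

Let $U$ be the shift by $\alpha$, so that $Uf=f(\cdot+\alpha)U$ when functions act by multiplication. For $a>0$ let $\mathcal A_a$ be the space of series
$$X=\sum_{k\in\mathbb Z}X[k]\,U^k,\qquad X[k]\in\mathcal B,\qquad|X|_a=\sum_ke^{a|k|}\|X[k]\|<\infty .$$
It is a Banach algebra containing $\mathcal B$, with product $(XY)[k]=\sum_jX[j]\;Y[k-j](\cdot+j\alpha)$.

Put $H_v=v-U-U^{-1}$. If $H_v$ has an inverse $\Gamma\in\mathcal A_a$, then the identity $\Gamma H_v=1$ reads
$$v(x+k\alpha)\,\Gamma[k](x)-\Gamma[k+1](x)-\Gamma[k-1](x)=\delta_{k0}.\tag{2}$$
So $\Gamma$ is the Green's function, and $\Gamma[0]$ is its diagonal.

**Proposition 4.** *For $n_0$ large there are $v_n,f_n\in\mathcal B$, $n\ge n_0$, with $v_{n+1}=v_n-(1-\theta_n)f_n$, such that*

* **(a)** *$H_{v_n}$ has an inverse $\Gamma_n\in\mathcal A_{a_n}$, and $|\Gamma_n|_{a_n}\le R_n^2$;*
* **(b)** *$f_n\,\Gamma_n[0]=1$ on $I_n$, and $\|f_n\|\le(R_{n_0}/R_n)^{3/4}$.*

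*Proof.* Start with $v_{n_0}=\sqrt5$ and $f_{n_0}=1$. Then $\Gamma_{n_0}=\sum_k\varphi^{-|k|}U^k$, where $\varphi=(1+\sqrt5)/2$. Since $\log\varphi>\frac13$, both (a) and (b) hold if $n_0$ is large.

Assume (a) and (b) at step $n$. Drop the index $n$ from $R,\theta,f,\Gamma$, and write $H=H_{v_n}$, $g=\Gamma[0]$ and $|\cdot|=|\cdot|_{a_{n+1}}$. Put
$$w=(1-\theta)f,\qquad t=(\theta^{-1}-1)f .$$
Both functions vanish outside $I_n$. Since $\|f\|\le1$, Lemma 3 gives $\|w\|\le R$ and $\|t\|\le R^5$. Since $fg=1$ on $I_n$, we have $1+gt=\theta^{-1}$ everywhere. Therefore
$$w+wgt=t,\qquad g+gtg=g/\theta.\tag{3}$$

*Different visits to $I_n$ hardly interact.* Let
$$\Omega=\{k\neq0:\ I_n\cap(I_n+k\alpha)\ne\emptyset\},\qquad F=\sum_{k\in\Omega}\Gamma[k]U^k .$$
By (1), every $k\in\Omega$ satisfies $|k|\ge(\gamma/2)^{1/\tau}5^{n\beta/\tau}$. As $a_n-a_{n+1}=1/(n(n+1))$ and $\beta>\tau$, for large $n$ we get
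$$|F|\le R^2\exp\Big(-\frac{(\gamma/2)^{1/\tau}5^{n\beta/\tau}}{n(n+1)}\Big)\le R^{-20}.$$
Because $w$ and $t$ vanish outside $I_n$, we have $w\Gamma t=w(g+F)t$ and $t\Gamma w=t(g+F)w$.

*Proof of (a).* The rank-one perturbation formula suggests $Y=\Gamma+\Gamma t\Gamma$ as an approximate inverse of $H_{v_{n+1}}=H-w$. Indeed, by (3),
$$(H-w)Y=1+(t-w-w\Gamma t)\Gamma=1-wFt\Gamma,$$
and likewise $Y(H-w)=1-\Gamma tFw$. Both errors have norm at most $R^{1-20+5+2}=R^{-12}$, and $|Y|\le2R^9$. By the Neumann series, $H-w$ has an inverse $\Gamma_{n+1}\in\mathcal A_{a_{n+1}}$, with
$$|\Gamma_{n+1}-Y|\le4R^{-3},\qquad|\Gamma_{n+1}|\le R^{10}=R_{n+1}^2 .$$

*Proof of (b).* For $x\in I_n$, only the terms with $k\in\Omega\cup\{0\}$ contribute to
$$(\Gamma t\Gamma)[0](x)=\sum_k\Gamma[k](x)\,t(x+k\alpha)\,\Gamma[-k](x+k\alpha).$$
So (3) gives $\Gamma_{n+1}[0]=g/\theta+r$ on $I_n$, where
$$r=(Ft\Gamma+\Gamma_{n+1}-Y)[0]\in\mathcal B,\qquad\|r\|\le R^{-13}+4R^{-3}\le1 .$$
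On $I_{n+1}$ this says $f\,\Gamma_{n+1}[0]=R^4+fr$. Since $\|fr\|\le1$, the function $R^4+fr$ is invertible in $\mathcal B$. Set $f_{n+1}=f/(R^4+fr)$. Then $f_{n+1}\Gamma_{n+1}[0]=1$ on $I_{n+1}$, and
$$\|f_{n+1}\|\le\frac{\|f\|}{R^4-1}\le R^{-3}\|f\|=(R_n/R_{n+1})^{3/4}\|f\| .\qquad∎$$

## 4. Proof of Theorem A

By Lemma 3 and (b), $\|v_{n+1}-v_n\|=O(R_n^{-1/4})$. So $v_n$ converges in $\mathcal B$ to some $v$.

Let $q=q_j$ be a large continued fraction denominator of $\alpha$. Then $\operatorname{dist}(k\alpha,\mathbb Z)>1/(2q)$ for $0<|k|<q$. Put $\rho=1/(4q)$, so that $[-\rho,\rho]$ is disjoint from its translates by these $k\alpha$. Choose $n$ with $\rho_{n+1}<\rho\le\rho_n$, and define
$$\tilde v_j=v_n-\chi_\rho f_n,\qquad J=[-\rho/2,\rho/2],\qquad N=\lfloor q/2\rfloor .$$
Again $\|\chi_\rho f_n\|=O(R_n^{-1/4})$, so $\tilde v_j\to v$ in $\mathcal B$. Hypothesis 1 of Lemma 2 holds with $\eta=\frac1{10}$.

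Fix $x\in J$ and let $\psi(k)=f_n(x)\,\Gamma_n[k](x)$. By (a) and (b),
$$\psi(0)=1,\qquad|\psi(k)|\le R_n^2e^{-|k|/4}.$$
For $|k|<q$ we have $\tilde v_j(x+k\alpha)=v_n(x+k\alpha)-f_n(x)\delta_{k0}$. So (2), multiplied by $f_n(x)$, becomes
$$\psi(k+1)+\psi(k-1)=\tilde v_j(x+k\alpha)\,\psi(k)\qquad(|k|<q).$$
Thus $(S_{\tilde v_j})_{\pm N}(x)$ maps the vector $(\psi(0),\psi(-1))$, of length at least $1$, to $(\psi(\pm N),\psi(\pm N-1))$.

Since $\beta>1$, we have $\log R_n=\rho_n^{-1/\beta}\le(4q)^{1/\beta}=o(N)$. Hence both images have length at most $e^{-N/5}$ for large $j$. Hypothesis 2 of Lemma 2 holds with $c=\frac15$, and the lemma gives Theorem A. ∎

## 5. Proof of Theorem B

As in [K], we approximate the cocycle by trigonometric polynomials and use subharmonicity and the avalanche principle. The new point concerns the growth $\delta_N$ of the scale-$N$ exponent across a strip of width about $1/N$. Convexity halves $\delta_N$ from one scale to the next, up to the loss in the exponent. The set on which the avalanche principle fails has measure only $O(\delta_N^2+\delta_{2N}^2)$. Together these give a contraction.

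We use two standard facts.

**Avalanche principle** ([GS, Proposition 2.2], for four matrices). Let $X_0,\dots,X_3\in SL(2,\mathbb R)$ satisfy $\|X_j\|\ge\mu>4$ and $\|X_{j+1}\|\|X_j\|<\mu^{1/2}\|X_{j+1}X_j\|$. Then
$$\Phi=\log\|X_3X_2X_1X_0\|+\log\|X_1\|+\log\|X_2\|-\sum_{j=0}^2\log\|X_{j+1}X_j\|$$
satisfies $|\Phi|\le C/\mu$, with $C$ absolute.

**Harnack inequalities.** Let $p\ge0$ be continuous and superharmonic in the unit disc, and let $K=[-\frac12,\frac12]$. Then
$$\|p\|_{L^2(K)}\le C\min_Kp,\qquad\text{and}\qquad\max_Kp\le C\min_Kp\ \text{ if $p$ is harmonic}.\tag{4}$$
The second statement is Harnack's inequality. For the first, the Riesz decomposition [R, §4.5] writes $p$ as a nonnegative harmonic function plus a positive superposition of the functions $\log|(1-\bar\zeta z)/(z-\zeta)|$, $|\zeta|<1$. Each of these has minimum at least $c(1-|\zeta|)$ on $K$, and $L^2(K)$ norm at most $C(1-|\zeta|)$. Minkowski's inequality gives the claim.

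### Setting

A convergent sequence in $G^s$, $s\le2$, is bounded in some norm $\|\cdot\|_{2,h}$. Integration by parts gives $\|\hat A(k)\|\le C(m!)^2(2\pi h|k|)^{-m}$ for all $m$. Optimizing in $m$, we see that the sequence and its limit lie in a set
$$\mathcal K=\{A\in C(\mathbb T,SL(2,\mathbb R)):\ \|\hat A(k)\|\le Me^{-b\sqrt{|k|}}\text{ for all }k\}$$
with $M,b>0$. We show that $L$ is continuous on $\mathcal K$ in the uniform norm.

Fix $A_*\in\mathcal K$ and let $L_*=L(A_*)$. Since $L$ is nonnegative and upper semicontinuous, it suffices to prove lower semicontinuity when $L_*>0$. Constants $C,c>0$ below depend only on $\alpha,M,b,L_*$. For $A\in\mathcal K$ write
$$\ell_N=\tfrac1N\log\|A_N\|,\qquad L_N=L_N(A),\qquad d_N=L_N-L_{2N}\ge0 .$$

### Step 1. Convexity

For a large constant $\kappa$ put
$$P^N(z)=\sum_{|k|\le(\kappa N)^2}\hat A(k)e^{2\pi ikz},\qquad y_N=\frac b{4\pi\kappa N},\qquad\Sigma_N=\{|\operatorname{Im}z|\le y_N\}.$$
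On $\Sigma_N$ the $k$-th term has norm at most $Me^{-b\sqrt{|k|}/2}$. So $P^N$ is bounded there independently of $N$ and $\kappa$. Moreover, $P^N-A$ on $\mathbb R$ and $P^{2N}-P^N$ on $\Sigma_{2N}$ are both $O(e^{-b\kappa N/4})$. By telescoping, we can fix $\kappa$ so large that in both cases the corresponding products of at most $2N$ factors differ by at most $e^{-N}$. Estimating term by term also gives
$$\|P^N(x+iy)-A(x)\|\le C/N\qquad(|y|\le y_N).\tag{5}$$

The function $u_N(z)=\frac1N\log^+\|(P^N)_N(z)\|$ is continuous, subharmonic and $1$-periodic, and $u_N(\bar z)=u_N(z)$. Since $\log^+$ is $1$-Lipschitz,
$$|u_N-\ell_N|\le e^{-N}\ \text{ on }\mathbb R,\qquad u_{2N}(z)\le\tfrac12\big(u_N(z)+u_N(z+N\alpha)\big)+e^{-N}\ \text{ on }\Sigma_{2N}.$$
The mean $m_N(y)=\int_{\mathbb T}u_N(x+iy)\,dx$ is even and convex. Put
$$\delta_N=m_N(y_N)-m_N(0)\ge0 .$$
Since $y_{2N}=y_N/2$, convexity gives $m_{2N}(y_{2N})\le m_N(0)+\frac12\delta_N+e^{-N}$. Hence
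$$\delta_{2N}\le\tfrac12\delta_N+d_N+3e^{-N}.\tag{6}$$

### Step 2. A quadratic deviation bound

Let $\varepsilon_0>0$ be small in terms of $\alpha,M,b,L_*$. The constants $C,c$ will not depend on it. Call $N$ *good* if
$$e^{-N}\le\varepsilon_0,\qquad u_N\le L_*+\varepsilon_0\ \text{ on }\Sigma_N,\qquad L_N\ge L_*-\varepsilon_0 .$$
For good $N$ we have $m_N(0)\ge L_*-2\varepsilon_0$ and $\delta_N\le3\varepsilon_0$. We claim that also
$$\big|\{x\in\mathbb T:\ \ell_N(x)<0.9L_*\}\big|\le C\delta_N^2.\tag{7}$$

Let $u^*$ be the periodic harmonic function in $\Sigma_N$ with the same boundary values as $u_N$. Its horizontal means are affine in $y$, so they all equal $m_N(y_N)$. The functions
$$p_1=L_*+\varepsilon_0-u^*,\qquad p_2=u^*-u_N$$
are nonnegative by the maximum principle. The first is harmonic and the second is superharmonic. On the real circle, $\int p_1\le3\varepsilon_0$ and $\int p_2=\delta_N$.

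We have $|\ell_N(x+\alpha)-\ell_N(x)|\le C/N$. So we can take $q=\lceil cN\rceil$ such that $|\ell_N(x+j\alpha)-\ell_N(x)|\le L_*/40$ for $0\le j<q$. Let
$$\bar p_i(z)=\frac1q\sum_{j=0}^{q-1}p_i(z+j\alpha).$$
Divide $\mathbb T$ into equal arcs of length $r$ comparable to $1/N$, with $r\le\min(y_N,\gamma/q)$. For each such arc $K$, the arcs $K+j\alpha$, $0\le j<q$, are disjoint because $\alpha$ is of bounded type. Therefore
$$\min_K\bar p_i\le\frac1r\int_K\bar p_i\le\frac1{qr}\int_{\mathbb T}p_i\le C\int_{\mathbb T}p_i .$$
Apply (4), rescaled, in the disc of radius $r$ about the midpoint of each $K$. This gives
$$\max_{\mathbb T}\bar p_1\le C\varepsilon_0\le L_*/40,\qquad\int_{\mathbb T}\bar p_2^{\,2}\le C\delta_N^2 .$$
If $\ell_N(x)<0.9L_*$, then $\bar p_1(x)+\bar p_2(x)\ge3L_*/40$ by the choice of $q$. Hence $\bar p_2(x)\ge L_*/20$, and Chebyshev's inequality proves (7).

### Step 3. Contraction

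Suppose $N$ and $2N$ are good, and let $X_j=A_N(x+jN\alpha)$ for $0\le j\le3$. By (7), outside a set of measure $C(\delta_N^2+\delta_{2N}^2)$ we have
$$e^{0.9L_*N}\le\|X_j\|\le e^{(L_*+2\varepsilon_0)N},\qquad\|X_{j+1}X_j\|\ge e^{1.8L_*N}.$$
For small $\varepsilon_0$, the avalanche principle applies at these $x$ with $\mu=e^{0.9L_*N}$, and gives $|\Phi|\le C$. At every $x$ we have $|\Phi|\le CN$. Moreover,
$$\int_{\mathbb T}\Phi=N(4L_{4N}+2L_N-6L_{2N})=N(2d_N-4d_{2N}).$$
Since $\delta_N,\delta_{2N}\le3\varepsilon_0$, for small $\varepsilon_0$ we obtain
$$d_{2N}\le\tfrac12d_N+C(\delta_N^2+\delta_{2N}^2)+\frac CN\le\tfrac12d_N+\frac{\delta_N+\delta_{2N}}{100}+\frac CN .$$
Fix such an $\varepsilon_0$, and put $D_N=\delta_N+10d_N$. Combining the last inequality with (6) gives
$$D_{2N}\le0.65\,\delta_N+6.1\,d_N+C/N\le\tfrac23D_N+C/N.\tag{8}$$

### Step 4. Conclusion

Let $0<\varepsilon\le\varepsilon_0$. By Lemma 1 and (5), there are $N_0\ge1/\varepsilon$ and a neighbourhood of $A_*$ in $\mathcal K$ in which $u_N\le L_*+\varepsilon$ on $\Sigma_N$ for all $N\ge N_0$. Since $L_{2N_0}$ is continuous and $L_{2N_0}(A_*)\ge L_*$, we can shrink the neighbourhood so that also $L_{N_0}\ge L_{2N_0}\ge L_*-\varepsilon$.

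Take $A$ in this neighbourhood and let $N_j=2^jN_0$. Then $N_0$ and $N_1$ are good, and $D_{N_0}\le C\varepsilon$. If $N_0,\dots,N_j$ are good, summing (8) gives
$$\sum_{i\le j}D_{N_i}\le3D_{N_0}+C/N_0\le C\varepsilon .$$
Consequently
$$L_{N_{j+1}}=L_{N_0}-\sum_{i\le j}d_{N_i}\ge L_*-C_1\varepsilon,$$
with $C_1$ independent of $j$ and $\varepsilon$. If $C_1\varepsilon\le\varepsilon_0$, then $N_{j+1}$ is good as well. By induction the bound holds for all $j$, so $L(A)\ge L_*-C_1\varepsilon$. Since $\varepsilon$ can be taken arbitrarily small, Theorem B follows. ∎
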